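\documentclass[final]{siamart171218}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fmn}{f_{m,N}}
\newcommand{\est}{g_{m,N}^{R}}
\newcommand{\rate}{a_{N,R_0,\delta}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the least squares convergence rates in linear statistical inverse learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In statistical inverse learning, an ill-posed equation is solved from noisy values of its right-hand side at random points. Helin established convergence rates, in probability and in expectation, for least squares solutions in finite-dimensional subspaces. We give a short, self-contained proof of both results. The normal equation is rewritten so that the design and the noise enter through a single random operator, and one exponential moment of that operator yields all the estimates. The argument also removes a restriction linking smoothness to ill-posedness. Finally, we determine exactly when the rate is minimax optimal, and show that the accompanying lower bound needs an additional hypothesis.
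\end{abstract}

\begin{keywords}
Statistical inverse learning, regularization by projection, least squares, minimax rates.
\end{keywords}

\begin{AMS}
62G08, 62G20, 65J20, 68Q32.
\end{AMS}

\section{Introduction}

An ill-posed linear equation can be stabilized by solving it in the least squares sense on a finite-dimensional subspace \cite{engl,natterer}. When the data are noisy evaluations at random points, the dimension has to be balanced against the sample size. Helin \cite{helin} carried out this analysis for general nested subspaces, and obtained the rate known for spectral regularization from the work of Blanchard and M\"ucke \cite{blanchard}.

Our purpose is to simplify the proof. The main observation is that, once the normal equation is multiplied by the inverse of the \emph{population} Gram matrix, the design fluctuation and the noise are averages of the same random vectors with different weights. They can therefore be estimated together. The empirical Gram matrix is never inverted, and no concentration theorem is quoted.

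We work in the setting of \cite{helin}. Let $\HH$ be a real, separable, infinite-dimensional Hilbert space, and let $H_k$ be a reproducing kernel Hilbert space of measurable functions on a Borel set $\dom\subset\R^d$, with $k(x,x)\le1$. The forward operator $A:\HH\to H_k$ is linear, compact and injective, with $\norm{A}\le 1$. The unknown $f^\dagger\in\HH$ is observed through
\begin{equation*}
 y_n=(Af^\dagger)(x_n)+\delta\epsilon_n,\qquad n=1,\dots,N.
\end{equation*}
Here $\delta>0$, the points $x_n$ are drawn from a probability measure $\nu$ on $\dom$, the $\epsilon_n$ are standard normal, and all these variables are independent. The normal operator $B_\nu$ on $\HH$ is given by $\langle B_\nu f,h\rangle=\int (Af)(Ah)\,d\nu$.

\begin{definition}
Subspaces $V_1\subset V_2\subset\cdots$ of $\HH$ are \emph{admissible} if $\dim V_m=m$ and their union is dense. We write $P_m$ for the orthogonal projection onto $V_m$, and $P_0=0$.
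\end{definition}

Fix admissible subspaces. The maximum likelihood (ML) estimator $\fmn$ is the minimizer of $\sum_n(y_n-(Af)(x_n))^2$ over $f\in V_m$ that has the least norm. Smoothness is measured by the source sets
\begin{equation*}
 \Theta(s,R_0)=\{f\in\HH : \norm{(I-P_m)f}\le R_0(m+1)^{-s}\text{ for all }m\ge0\}.
\end{equation*}
Let $\lambda_m$ be the least eigenvalue of $P_mB_\nu|_{V_m}$ and, with $+$ denoting the pseudoinverse, put
\begin{equation*}
 G_m=(P_mB_\nu P_m)^+,\qquad \tau_m=\tau_m(\nu)=\Tr G_m .
\end{equation*}
The classes of design measures are
\begin{align*}
 \PP^>(t,D_1)&=\{\nu : \lambda_m\ge D_1m^{-t}\text{ for all }m\ge1\},\\
 \PP^\times(D_2)&=\{\nu : \norm{G_mB_\nu(I-P_m)}\le D_2\text{ for all }m\ge1\},\\
 \PP^<(t,D_3)&=\{\nu : \lambda_m\le D_3m^{-t}\text{ for all }m\ge1\}.
\end{align*}
Throughout, $s,t,R_0,D_1,D_2,D_3$ are positive and $\PP_0=\PP^>(t,D_1)\cap\PP^\times(D_2)$. We begin with the bound in probability.

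\begin{theorem}\label{thm:prob}
Let $\nu\in\PP_0$ and $f^\dagger\in\Theta(s,R_0)$. If $0<\eta<1$ and
\begin{equation}\label{eq:eta}
 \log\left(\frac8\eta\right)\le\frac16\sqrt{\frac N{\tau_m}},
\end{equation}
then, with probability greater than $1-\eta$,
\begin{equation}\label{eq:prob}
 \|\fmn-f^\dagger\|\le 2(1+D_2)R_0m^{-s}+6\delta\log\left(\frac8\eta\right)\sqrt{\frac{\tau_m}N}.
\end{equation}
\end{theorem}

For bounds in expectation the estimator is cut off: $\est=\fmn$ if $\norm{\fmn}\le R$, and $\est=0$ otherwise. Define
\begin{equation*}
 m_*=\bigg(\frac{R_0\sqrt N}{\delta}\bigg)^{\frac2{2s+t+1}},\qquad
 \rate=R_0\left(\frac\delta{R_0\sqrt N}\right)^{\frac{2s}{2s+t+1}},
\end{equation*}
and $R_*=(3+2D_2)R_0+\delta$. The following is the main theorem.

\begin{theorem}\label{thm:exp}
Let $p,\delta,R_0>0$. Choose integers $m=m(N)$ with $m/m_*\to1$, and nonrandom radii $R=R(N,\nu)$ such that, once $N$ is large enough, $R_*\le R\le N$ for all $\nu\in\PP_0$. Then
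\begin{equation*}
 \limsup_{N\to\infty}\ \sup_{\substack{\nu\in\PP_0\\ f^\dagger\in\Theta(s,R_0)}}
 \frac{\big(\E\|\est-f^\dagger\|^p\big)^{1/p}}{\rate}
 \le 2(1+D_2)+\frac{30\max\{p,1\}}{\sqrt{D_1}}.
\end{equation*}
In particular, the left-hand side is bounded uniformly in $(\delta,R_0)$.
\end{theorem}

The trace $\tau_m$ also decides whether any estimator can do better.

\begin{theorem}\label{thm:minimax}
Let $p>0$ and let $\PP'\subset\PP_0$ be nonempty. The strong minimax lower bound
\begin{equation}\label{eq:lower}
 \inf_{\delta,R_0>0}\ \liminf_{N\to\infty}\ \inf_{\hat f}\ \sup_{\substack{\nu\in\PP'\\ f^\dagger\in\Theta(s,R_0)}}
 \frac{\big(\E\|\hat f-f^\dagger\|^p\big)^{1/p}}{\rate}>0,
\end{equation}
where $\hat f$ ranges over measurable maps $\dom^N\times\R^N\to\HH$, holds if and only if
\begin{equation}\label{eq:criterion}
 \liminf_{m\to\infty}\ m^{-t-1}\sup_{\nu\in\PP'}\tau_m(\nu)>0 .
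\end{equation}
\end{theorem}

\begin{remark}
Theorems \ref{thm:prob} and \ref{thm:exp} contain \cite[Theorems 1.2 and 1.3]{helin} in full. This follows from the elementary inequalities
\begin{equation}\label{eq:tau}
 1\le\frac1{\lambda_m}\le\tau_m\le\frac m{\lambda_m}\le\min\left\{\frac1{\lambda_m^2},\frac{m^{t+1}}{D_1}\right\},\qquad \nu\in\PP_0,
\end{equation}
which are checked in section \ref{sec:prelim}.

The hypothesis of \cite[Theorem 1.2]{helin} is $\log(8/\eta)\le\sqrt N\lambda_m/12$, and this implies \eqref{eq:eta}. Its conclusion is an error bound by a constant $C(D_1,D_2)$ times
\begin{equation*}
 R_0m^{-s}+\delta\log(8/\eta)\big(m^t/N+m^{(t+1)/2}/\sqrt N\big),
\end{equation*}
and \eqref{eq:prob} gives this without the term $m^t/N$.

In \cite[Theorem 1.3]{helin} the radius is $R=C(\delta/\lambda_m+1)$, with $C=C(D_2,R_0)$ large. If $C\ge\max\{1,(3+2D_2)R_0\}$, then $R\ge R_*$, while $R=O(m^t)=o(N)$ uniformly on $\PP_0$. So this radius is covered. The assumption $2s-t+1>0$ made there is not needed, and one may also take $R=R_*$, which does not involve the unknown measure $\nu$.
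\end{remark}

The lower bound requires a correction. In \cite[Theorem 1.4]{helin}, inequality \eqref{eq:lower} is asserted for $\PP'=\PP_0\cap\PP^<(t,D_3)$ when $2s-t+1>0$. Proposition \ref{prop:example} shows that this can fail even when the class is nonempty. The proof of \cite[Proposition 5.3]{helin} uses the bound $\langle B_\nu e_j,e_j\rangle\le Cj^{-t}$, where $(e_j)$ is an orthonormal basis with $V_m=\operatorname{span}\{e_1,\dots,e_m\}$. Membership in $\PP^<(t,D_3)$ does not imply this bound. If it is assumed for just one $\nu\in\PP'$, then \eqref{eq:criterion} holds and the intended conclusion follows; see remark \ref{rem:sufficient}.

\subsection{Literature overview}

The proof in \cite{helin} splits the error into approximation and variance terms. It derives four perturbation bounds for the empirical Gram matrix, factors the variance term into three parts, and uses the Cordes inequality and two applications of a Hilbert space Bernstein inequality. The passage to expectations adds a moment lemma from \cite{blanchard} and a chi-square tail bound. Below, one identity and one exponential moment replace these steps. The survey \cite[section 3.3]{survey} treats projection methods by reduction to \cite{helin}, and we know of no other proof in this setting.

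Least squares with random design has been studied extensively in the prediction norm. Cohen, Davenport and Leviatan \cite{cohen} analyze a truncated estimator by matrix concentration. Hsu, Kakade and Zhang \cite{hsu} use separate tail bounds for the Gram matrix, the misspecification and the noise. Closest to our lemma \ref{lem:det} is the deterministic inequality of Kuchibhotla, Brown, Buja and Cai \cite[Theorem 2.1]{kuchibhotla}; see also \cite{kuchibhotla0}. They precondition the normal equation with the population matrix and absorb the perturbation, and they note that the Euclidean norm can be treated too. We use the same absorption step. Their inequality leaves two random quantities to be estimated, a matrix deviation and an average of residuals. What we add is the reduction to one quantity, which does not depend on $f^\dagger$ and controls stability, noise and cut-off at once.

The use of $\cosh\norm{\cdot}$ for sums of random vectors goes back to Pinelis and Sakhanenko \cite{ps,pinelis}. Lemma \ref{lem:cosh} is a symmetrized variant of their estimate, and we claim no novelty for it. The lower bound uses Assouad's hypercube method \cite[section 2.7]{tsybakov}, which Cardot and Johannes \cite{cardot} applied to the related functional linear model. The role of the trace of the inverse covariance in finite-dimensional minimax estimation is discussed by Mourtada \cite{mourtada}.

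Section \ref{sec:prelim} collects the elementary facts we need. Theorems \ref{thm:prob} and \ref{thm:exp} are proved in sections \ref{sec:conc} and \ref{sec:exp}. Section \ref{sec:minimax}, on which they do not depend, contains the proof of theorem \ref{thm:minimax} and the counterexample.

\section{Mathematical preliminaries}\label{sec:prelim}

Fix $\nu\in\PP_0$ and $m\ge1$, and put $\varphi_n=A^*k(x_n,\cdot)$. By the reproducing property, for $h\in\HH$,
\begin{equation*}
 (Ah)(x_n)=\langle\varphi_n,h\rangle,\qquad\norm{\varphi_n}\le1,\qquad\E\big[\langle\varphi_n,h\rangle\varphi_n\big]=B_\nu h .
\end{equation*}
Hence $m\lambda_m\le\Tr B_\nu=\E\norm{\varphi_n}^2\le1$. Since $\tau_m$ is a sum of $m$ positive numbers, the largest being $1/\lambda_m$, this gives \eqref{eq:tau}. We also have $G_m=G_mP_m=P_mG_m$ and $G_mB_\nu P_m=P_m$. The vectors $\psi_n=G_m\varphi_n$ therefore satisfy
\begin{equation}\label{eq:psi}
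 \norm{\psi_n}\le\tau_m,\qquad\E\norm{\psi_n}^2=\Tr(G_mB_\nu G_m)=\tau_m .
\end{equation}

\begin{lemma}\label{lem:cosh}
If $\xi_1,\dots,\xi_N$ are i.i.d.\ integrable random vectors in a real separable Hilbert space, then
\begin{equation*}
 \E\cosh\Big\|\sum_{n=1}^N(\xi_n-\E\xi_n)\Big\|\le\big(\E\cosh(2\norm{\xi_1})\big)^N.
\end{equation*}
\end{lemma}

\begin{proof}
The function $F(z)=\cosh\sqrt z=\sum_j z^j/(2j)!$ is convex on $[0,\infty)$, so $F(a+c)+F(a-c)$ increases with $c\in[0,a]$. Take $a=\norm u^2+\norm v^2$ and raise $c$ from $2|\langle u,v\rangle|$ to $2\norm u\norm v$. The addition formula for $\cosh$ then gives
\begin{equation}\label{eq:twopoint}
 \tfrac12\big(\cosh\norm{u+v}+\cosh\norm{u-v}\big)\le\cosh\norm u\,\cosh\norm v .
\end{equation}
Let $(\xi_n')$ be an independent copy of $(\xi_n)$. The differences $\xi_n-\xi_n'$ are independent and symmetric. Jensen's inequality, followed by \eqref{eq:twopoint} for one summand at a time, yields
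\begin{equation*}
 \E\cosh\Big\|\sum_n(\xi_n-\E\xi_n)\Big\|\le\E\cosh\Big\|\sum_n(\xi_n-\xi_n')\Big\|\le\big(\E\cosh\norm{\xi_1-\xi_1'}\big)^N.
\end{equation*}
Finally, $\cosh\norm{\xi_1-\xi_1'}\le\frac12\cosh(2\norm{\xi_1})+\frac12\cosh(2\norm{\xi_1'})$ by convexity.
\end{proof}

\section{Concentration result}\label{sec:conc}

In this section and the next, $\nu\in\PP_0$ and $f^\dagger\in\Theta(s,R_0)$. Define i.i.d.\ operators $\xi_n:\HH\oplus\R\to V_m$, of rank at most one, by
\begin{equation*}
 \xi_n(h,c)=\big(c\,\epsilon_n-\langle\varphi_n,h\rangle\big)\psi_n .
\end{equation*}
Their mean is the operator $(h,c)\mapsto-G_mB_\nu h$, and their Hilbert--Schmidt norms satisfy $\norm{\xi_n}_{\rm HS}\le\norm{\psi_n}\sqrt{1+\epsilon_n^2}$. Set
\begin{equation*}
 Z=\frac1N\sum_{n=1}^N(\xi_n-\E\xi_n),\qquad W=\norm Z_{\rm HS},\qquad w=3\sqrt{\frac{\tau_m}N}.
\end{equation*}
We show that $W$ controls the error, and then that $W$ is of size $w$.

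\begin{lemma}\label{lem:det}
Whenever $W\le\frac12$, we have $\|\fmn-f^\dagger\|\le2(1+D_2)R_0m^{-s}+2\delta W$.
\end{lemma}

\begin{proof}
In terms of $u=\fmn-f^\dagger$, the normal equation reads
\begin{equation*}
 \sum_{n=1}^N\big(\delta\epsilon_n-\langle\varphi_n,u\rangle\big)P_m\varphi_n=0 .
\end{equation*}
Applying $G_m$ gives $\sum_n\xi_n(u,\delta)=0$, that is, $Z(u,\delta)=G_mB_\nu u$. The operator $I-G_mB_\nu$ vanishes on $V_m$, which contains $u+(I-P_m)f^\dagger$. Therefore
\begin{equation}\label{eq:identity}
 u=Z(u,\delta)-(I-G_mB_\nu)(I-P_m)f^\dagger .
\end{equation}
Taking norms, $\norm u\le W(\norm u+\delta)+(1+D_2)R_0m^{-s}$. Now move $W\norm u\le\frac12\norm u$ to the left-hand side.
\end{proof}

\begin{lemma}\label{lem:moment}
If $N\ge\tau_m$, then $\E\exp(W/w)\le5$.
\end{lemma}

\begin{proof}
The variable $\theta=2\norm{\psi_1}/(Nw)$ is independent of $\epsilon_1$. By \eqref{eq:psi}, $\theta\le1$ and $\E\theta^2=4/(9N)$. The power series of $\cosh$ shows that $\cosh(\theta z)\le1+\theta^2(\cosh z-1)$. Moreover, \eqref{eq:twopoint} for orthogonal vectors gives
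\begin{equation*}
 \E\cosh\sqrt{1+\epsilon_1^2}\le\cosh(1)\,\E\cosh\epsilon_1=\cosh(1)\sqrt e<3 .
\end{equation*}
Applying lemma \ref{lem:cosh} to $\xi_n/(Nw)$, we obtain
\begin{equation*}
 \E\cosh\frac Ww\le\Big(\E\cosh\Big(\theta\sqrt{1+\epsilon_1^2}\Big)\Big)^N\le\Big(1+\frac8{9N}\Big)^N\le e^{8/9}<\frac52 .
\end{equation*}
The claim follows because $e^z\le2\cosh z$.
\end{proof}

{\bf Proof of theorem \ref{thm:prob}.}
Condition \eqref{eq:eta} says that $w\log(8/\eta)\le\frac12$, and it implies $N\ge\tau_m$. By lemma \ref{lem:moment} and Markov's inequality, $W\le w\log(8/\eta)$ with probability at least $1-5\eta/8$. On this event lemma \ref{lem:det} gives \eqref{eq:prob}.
\hfill$\square$

\section{Expected reconstruction error}\label{sec:exp}

The cut-off is inactive when $W\le\frac12$, so no further probabilistic estimate is needed.

\begin{proposition}\label{prop:exp}
If $p\ge1$, $N\ge\tau_m$ and $R\ge R_*$, then
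\begin{equation}\label{eq:exp}
 \big(\E\|\est-f^\dagger\|^p\big)^{1/p}\le2(1+D_2)R_0m^{-s}+10p\delta w+5(R+R_0)e^{-1/(2pw)}.
\end{equation}
\end{proposition}

\begin{proof}
The source condition gives $\|f^\dagger\|\le R_0$. If $W\le\frac12$, then $\norm{\fmn}\le R_*$ by lemma \ref{lem:det}, so $\est=\fmn$. In every case $\|\est-f^\dagger\|\le R+R_0$. Hence
\begin{equation*}
 \|\est-f^\dagger\|\le2(1+D_2)R_0m^{-s}+2\delta W+(R+R_0)\mathbf 1_{\{W>1/2\}} .
\end{equation*}
Lemma \ref{lem:moment} gives $\Prob(W>\frac12)\le5e^{-1/(2w)}$. Since $z^p\le p^pe^z$ for $z\ge0$, it also gives $\E W^p\le5(pw)^p$. Minkowski's inequality finishes the proof.
\end{proof}

{\bf Proof of theorem \ref{thm:exp}.}
By Jensen's inequality we may assume $p\ge1$. The definitions give
\begin{equation}\label{eq:balance}
 R_0m_*^{-s}=\delta\sqrt{m_*^{t+1}/N}=\rate .
\end{equation}
Thus $R_0m^{-s}=(1+o(1))\rate$ and, by \eqref{eq:tau}, $\delta w\le(3+o(1))\rate/\sqrt{D_1}$ uniformly on $\PP_0$. In particular, $w=O(N^{-s/(2s+t+1)})$. Hence $N\ge\tau_m$ for large $N$ and, as $R\le N$, the last term of \eqref{eq:exp} decays faster than every power of $N$. Dividing \eqref{eq:exp} by $\rate$ proves the theorem.
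\hfill$\square$

\section{Minimax optimality}\label{sec:minimax}

\subsection{Preliminaries}

For fixed $\nu$, let $\Prob_f$ be the law of the sample when $f^\dagger=f$. Conditionally on the design the observations are Gaussian, so the Kullback--Leibler divergence is
\begin{equation*}
 D_{KL}(\Prob_f,\Prob_h)=\frac N{2\delta^2}\langle B_\nu(f-h),f-h\rangle .
\end{equation*}
We use Pinsker's inequality \cite[Lemma 2.5]{tsybakov}: for every event $E$,
\begin{equation*}
 |\Prob_f(E)-\Prob_h(E)|\le\sqrt{D_{KL}(\Prob_f,\Prob_h)/2}.
\end{equation*}

\subsection{Proof of the optimality criterion}

We place a hypercube along the eigenvectors of $P_mB_\nu|_{V_m}$, with edge lengths that make all coordinates equally hard to test.

\begin{proposition}\label{prop:assouad}
Let $\nu\in\PP_0$, $0<q\le2$ and $0<r\le\min\{R_0m^{-s},\frac\delta2\sqrt{\tau_m/N}\}$. Then every estimator $\hat f$ satisfies
\begin{equation*}
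 \sup_{f^\dagger\in\Theta(s,R_0)}\E\|\hat f-f^\dagger\|^q\ge r^q/4 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_m$ be orthonormal eigenvectors of $P_mB_\nu|_{V_m}$, with eigenvalues $\beta_j$. Put $\alpha_j=r/\sqrt{\tau_m\beta_j}$ and $f_\sigma=\sum_j\sigma_j\alpha_jv_j$ for $\sigma\in\{-1,1\}^m$. Then $f_\sigma\in V_m$ and $\norm{f_\sigma}=r\le R_0m^{-s}$, so $f_\sigma\in\Theta(s,R_0)$.

Let $\hat\sigma_j$ be the sign of $\langle\hat f,v_j\rangle$, taking $+1$ at zero. If $\sigma$ and $\sigma'$ differ only in coordinate $j$, then $D_{KL}(\Prob_{f_\sigma},\Prob_{f_{\sigma'}})=2Nr^2/(\delta^2\tau_m)\le\frac12$. By Pinsker's inequality,
\begin{equation*}
 \Prob_{f_\sigma}(\hat\sigma_j\ne\sigma_j)+\Prob_{f_{\sigma'}}(\hat\sigma_j\ne\sigma_j')\ge\tfrac12 .
\end{equation*}
Now draw $\sigma$ uniformly and the sample from $\Prob_{f_\sigma}$. The variable $Q=\sum_j\alpha_j^2\mathbf 1_{\{\hat\sigma_j\ne\sigma_j\}}$ satisfies $\E Q\ge r^2/4$ and $Q\le\min\{r^2,\|\hat f-f_\sigma\|^2\}$. Therefore
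\begin{equation*}
 \E\|\hat f-f_\sigma\|^q\ge\E Q^{q/2}\ge r^{q-2}\,\E Q\ge r^q/4,
\end{equation*}
and the supremum is at least this average.
\end{proof}

{\bf Proof of theorem \ref{thm:minimax}.}
Suppose \eqref{eq:criterion} holds. Then there is $\gamma\in(0,1]$ such that, for each large $m$, some $\nu\in\PP'$ has $\tau_m(\nu)\ge\gamma m^{t+1}$. By \eqref{eq:balance}, proposition \ref{prop:assouad} applies for large $N$ with
\begin{equation*}
 m=\lfloor m_*\rfloor,\qquad r=\frac\delta2\sqrt{\gamma m^{t+1}/N},\qquad q=\min\{p,2\}.
\end{equation*}
As $r/\rate\to\sqrt\gamma/2$, the left-hand side of \eqref{eq:lower} is at least $4^{-1/q}\sqrt\gamma/2$.

Conversely, write $\bar\tau_m=\sup_{\nu\in\PP'}\tau_m(\nu)=\gamma_mm^{t+1}$, and suppose that $\gamma_m\to0$ along a subsequence. Along it take $\delta=R_0=1$, $R=R_*$ and $N=\lceil m^{2s}\bar\tau_m\rceil$. Since $\bar\tau_m\ge1$, we have $N\to\infty$ and $\bar\tau_m\le N\le2\gamma_mm^{2s+t+1}$. Also $w\le3m^{-s}$ on $\PP'$. By proposition \ref{prop:exp} with exponent $\max\{p,1\}$, the $L^p$ error of $\est$ is $O(m^{-s})$ uniformly. On the other hand,
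\begin{equation*}
 a_{N,1,1}\ge(2\gamma_m)^{-s/(2s+t+1)}m^{-s}.
\end{equation*}
The ratio tends to zero, so \eqref{eq:lower} fails.
\hfill$\square$

\begin{remark}\label{rem:sufficient}
Condition \eqref{eq:criterion} holds if some $\nu\in\PP'$ has either of the following properties:
\begin{itemize}
\item[(i)] the $j$th largest eigenvalue of $B_\nu$ is at most $Cj^{-t}$ for all $j$;
\item[(ii)] $\langle B_\nu e_j,e_j\rangle\le Cj^{-t}$ for all $j$, where $(e_j)$ is orthonormal and $e_1,\dots,e_m$ span $V_m$.
\end{itemize}
In both cases $\tau_m\ge C^{-1}\sum_{j\le m}j^t$. For (i) this follows from the min-max principle. For (ii) it follows from the Cauchy--Schwarz bound $1\le\langle G_me_j,e_j\rangle\langle B_\nu e_j,e_j\rangle$, $j\le m$.
\end{remark}

\subsection{A counterexample}

The class $\PP^<$ guarantees one poorly observed direction in $V_m$, whereas \eqref{eq:criterion} requires a number of them proportional to $m$.

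\begin{proposition}\label{prop:example}
There are $k$, $A$ and admissible subspaces such that, for every $D_2>0$, the class
\begin{equation*}
 \PP'=\PP^>(4,\tfrac12)\cap\PP^\times(D_2)\cap\PP^<(4,8)
\end{equation*}
is nonempty and \eqref{eq:lower}, with $t=4$, fails for all $s,p>0$.
\end{proposition}

\begin{proof}
Take $\dom=\N$, $\HH=H_k=\ell^2(\N)$ and $k(x,x')=\mathbf 1_{\{x=x'\}}$. Split $\N$ into the blocks $J_L=\{L,\dots,2L-1\}$, where $L=1,2,4,\dots$ runs over the powers of two. Choose an orthonormal basis $(e_j)_{j\in J_L}$ of $\ell^2(J_L)$ whose first vector is $e_L=L^{-1/2}\mathbf 1_{J_L}$. Set $V_m=\operatorname{span}\{e_1,\dots,e_m\}$ and
\begin{equation*}
 Ae_L=L^{-1}e_L,\qquad Ae_j=L^{-1/2}e_j\quad(L<j<2L).
\end{equation*}
This operator is compact and injective, and has norm one. For every design, $B_\nu=AM_\nu A$, where $M_\nu$ is multiplication by $\nu(\{x\})$. In particular, $B_\nu$ preserves each $\ell^2(J_L)$.

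The weights $\nu(\{x\})=1/(2L^2)$, $x\in J_L$, sum to one. For this measure $B_\nu$ is diagonal in $(e_j)$, so $G_mB_\nu(I-P_m)=0$. For $m\in J_L$ we have $\lambda_m=\frac12L^{-4}\in[\frac12m^{-4},8m^{-4}]$. Thus $\PP'$ is nonempty.

Now let $\nu\in\PP'$ be arbitrary. Since $\lambda_{2L-1}>0$, the restriction of $B_\nu$ to $\ell^2(J_L)$ has the inverse $T_L=A^{-1}M_\nu^{-1}A^{-1}$, and $\norm{T_L}\le1/\lambda_{2L-1}\le32L^4$. With $S_L=\sum_{x\in J_L}1/\nu(\{x\})$, we find
\begin{equation*}
 \langle T_Le_L,e_L\rangle=LS_L,\qquad
 \sum_{L<j<2L}\langle T_Le_j,e_j\rangle=L\sum_{L<j<2L}\langle M_\nu^{-1}e_j,e_j\rangle\le LS_L .
\end{equation*}
Hence $\Tr T_L\le2\norm{T_L}\le64L^4$. When $m+1$ is a power of two, summing over the blocks gives $\tau_m(\nu)\le128m^4$. So \eqref{eq:criterion} fails for $t=4$, and by theorem \ref{thm:minimax} so does \eqref{eq:lower}.
\end{proof}

\section{Conclusions}

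The upper rates of \cite{helin} follow from identity \eqref{eq:identity} and one exponential moment of the operator $Z$. They hold without the restriction $2s-t+1>0$, and with a cut-off radius independent of the design measure. The stochastic error is governed by the trace of $(P_mB_\nu P_m)^+$. The rate is strongly minimax optimal exactly when the supremum of this trace over the design class has order $m^{t+1}$.

\end{document}
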